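\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Auctions as Experiments without\\ Monotone Likelihood Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose an observer uses auction bids to learn a state that the buyers know. Frick, Iijima, Ishii, and Wu (2026) show that the first-price auction is more (Lehmann) accurate than any standard auction whose equilibrium bids have monotone likelihood ratios. What is true without this hypothesis? We prove that for every standard auction, with no ordering assumption on bids or values, first-price bids dominate every reverse-hazard-rate ordered experiment that the auction's bids dominate. In particular, the reverse hazard rate order can replace monotone likelihood ratios. A converse shows that this order is exactly the right one. The unconditional ranking is false: for the $k$th-price auction it holds if and only if $k\le4$, and some standard auctions almost reveal the state when first-price bids are almost uninformative.

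\medskip
\noindent{\it Keywords:} auctions, Lehmann order, reverse hazard rate order.
\end{abstract}

\section{Introduction}

Take a seller who runs an auction among buyers who know more about market conditions than she does. The bids she receives are signals about those conditions, and their quality depends on the payment rule. Frick, Iijima, Ishii, and Wu (2026), henceforth FIIW, compare payment rules by the accuracy of these signals in the sense of Lehmann (1988). Their Theorem~1 states that the first-price auction is more accurate than any standard auction, provided that the latter's equilibrium bid distributions have the monotone likelihood-ratio property (MLRP).

This proviso restricts an endogenous object. It is hard to check from primitives, and it can fail even in the third-price auction. FIIW verify the ranking without it for several formats, which suggests that it might be unnecessary. In this paper, we show that it cannot be dropped, and we find the sharp statement that holds in its absence.

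Section~\ref{sec:model} recalls the model, and Section~\ref{sec:analysis} contains the analysis. We start with $k$th-price auctions. These are less accurate than the first-price auction under all MLRP value distributions if and only if $k\le4$ (Proposition~\ref{prop:k}). So the unconditional ranking fails for a classical format with a unique equilibrium.

Our main result (Theorem~\ref{thm:main}) covers every standard auction and imposes no order on bids or values. If an auction's bids are more accurate than some experiment that is increasing in the reverse hazard rate (RHR) order, then first-price bids are also more accurate than that experiment. Taking the experiment to be the bids themselves gives FIIW's theorem with the weaker RHR order in place of the MLRP. When bids are merely stochastically increasing, the result bounds the error probabilities of tests based on first-price bids.

Theorem~\ref{thm:converse} shows that this is best possible, for any number of buyers and even under MLRP values. Take any two bid distributions whose support endpoints rise strictly with the state and that violate the RHR order. They are the unique equilibrium bid distributions of some standard auction, under some MLRP values for which the first-price auction is not more accurate. Likewise, no other stochastically increasing experiment can serve as the benchmark in Theorem~\ref{thm:main}. We also identify a class of pricing rules for which no condition on bids is needed (Proposition~\ref{prop:two}).

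Section~\ref{sec:payoff} shows that the failure of the unconditional ranking can be extreme in terms of payoffs. Section~\ref{sec:ext} shows that, under strictly ordered values, no equilibrium of any standard auction is strictly more accurate than the first-price auction.

\subsection{Related Literature}

The closest work is FIIW, whose model and revenue-equivalence approach we adopt. Beyond their Theorem~1, they need no condition on bids for the second-price, third-price, and war-of-attrition auctions, or when payments depend only on rank and own bid. Their Remark~4 notes that the RHR order suffices when no payment depends on a higher bid. Their Online Appendix~D proves that the first-price auction is undominated among auctions with a unique equilibrium. That proof normalizes the distribution of higher bids by the probability of a lower bid, and we borrow this device. They apply it to first-price bid distributions, which are RHR-ordered, whereas we use it to compare rescaled quantiles of bid distributions that need not be. Their examples of MLRP violations do not overturn the ranking.

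Awaya, Krishna, and Osipov (2026) and Di Tillio, Ottaviani, and S{\o}rensen (2026) compare the information in auction prices, which are order statistics of bids. Chawla, Hartline, and Nekipelov (2014) design auctions for inference from bids. These papers address different comparisons.

Several of our tools are classical. The RHR order appears in the comparative statics of first-price auctions in Lebrun (1998) and Hopkins and Kornienko (2007). The description of stochastic orders by the shape of a probability--probability curve follows Lehmann and Rojo (1992). Equilibria of $k$th-price auctions are characterized by Monderer and Tennenholtz (2000) and Mihelich and Shu (2019). The condition in Proposition~\ref{prop:two} is an analog of the log-convexity conditions used for Volterra equations (e.g., Gripenberg, 1982).

\section{Model}\label{sec:model}

\noindent{\bf Environment.} One good is sold to $n\ge2$ risk-neutral buyers, and we write $N=n-1$. The buyers know a state $\theta\in\Theta\subseteq\mathbb R$. Given $\theta$, their private values are i.i.d.\ with cdf $F_\theta$. The support of $F_\theta$ is a bounded interval in $\mathbb R_+$, on whose interior the density $f_\theta$ is continuous and positive. Let $Q_\theta=F_\theta^{-1}$. We impose an order on $F=(F_\theta)$ only where stated. Monotonicity is weak unless we say otherwise.

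\medskip
\noindent{\bf Auctions.} In a \textbf{\textit{standard auction}} $\psi$, buyers submit bids in $\mathbb R_+$, ranked as $b^{(1)}\ge\dots\ge b^{(n)}$, and the highest bidder wins. The bidder of rank $\ell$ pays $\psi_\ell\ge0$, an increasing and symmetric function of all bids that vanishes when $b^{(\ell)}=0$. In the $k$th-price auction, the winner pays $b^{(k)}$ and losers pay nothing.

An \textbf{\textit{equilibrium}} is a symmetric equilibrium in continuous, strictly increasing strategies in each state. We write bids $b_\theta(x)$ as functions of the value quantile $x\in(0,1)$, with values at $0$ and $1$ defined as limits. The resulting bid cdfs are $G^\psi=(G^\psi_\theta)$. The first-price bid is
\[
a_\theta(x)=\int_0^1Q_\theta(tx)\,dt^N ,
\]
with bid cdfs $G^{\rm 1st}$. Bidding zero is free and payments are nonnegative, so the interim payoff of quantile $x$ tends to zero as $x\to0$. By revenue equivalence (Myerson, 1981), her expected payment in any equilibrium is therefore
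\begin{equation}\label{eq:RE}
m_\theta(x)=\int_0^xQ_\theta(z)\,dz^N=x^Na_\theta(x).
\end{equation}
Conversely, if losers' payments are bounded, any continuous, strictly increasing strategy that satisfies (\ref{eq:RE}) is an equilibrium. Indeed, (\ref{eq:RE}) rules out gains from imitating another type. A bid below the range never wins, and a bid above it always wins and costs at least $\lim_{x\to1}m_\theta(x)$.

\medskip
\noindent{\bf Experiments and Lehmann order.} An \textbf{\textit{experiment}} is a family $E=(E_\theta)$ of continuous cdfs, each supported on an interval in $\mathbb R_+$. Let $e_\theta$ be the quantile function of $E_\theta$. As in FIIW, $E$ is \textbf{\textit{more accurate}} than $\hat E$, written $E\succeq\hat E$, if $e_\theta(\hat E_\theta(s))$ is increasing in $\theta$ for every $s\ge0$.

All our orders compare two states at a time. We call the lower state $0$ and the higher state $1$, and conditions are understood to hold for every such pair. An experiment is \textbf{\textit{FOSD-ordered}} if $E_1\le E_0$. It is \textbf{\textit{RHR-ordered}} if
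\[
E_1(s)E_0(s')\le E_1(s')E_0(s)\qquad\text{for all }s<s'.
\]
It has the \textbf{\textit{MLRP}} if this inequality holds with densities in place of cdfs. The MLRP implies the RHR order, which implies the FOSD order, and neither converse holds.

\section{Analysis}\label{sec:analysis}

\subsection{Accuracy and Error Curves}

The \textbf{\textit{error curve}} of $E$ is $R_E(x)=E_1(e_0(x))$ for $x\in(0,1)$. If an observer sets a threshold that is exceeded with probability $1-x$ in state $0$, then $R_E(x)$ is the probability that the signal falls short of it in state $1$. The curve is continuous and increasing, and strictly so where its value lies in $(0,1)$. For $x,y\in(0,1)$,
\begin{equation}\label{eq:R}
e_1(y)\ge e_0(x)\iff y\ge R_E(x).
\end{equation}
We write $R^\psi$ and $R^{\rm 1st}$ for the error curves of $G^\psi$ and $G^{\rm 1st}$.

\begin{lem}\label{lem:curve}\
\begin{enumerate}
\item $E$ is FOSD-ordered if and only if $R_E(x)\le x$ for all $x$. It is RHR-ordered if and only if $R_E(x)/x$ is increasing.
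\item If $E\succeq\hat E$, then $R_E\le R_{\hat E}$. The converse holds if $E$ is FOSD-ordered.
\end{enumerate}
\end{lem}

The first part of the next lemma is known; see FIIW's Online Appendix~D for MLRP values.

\begin{lem}\label{lem:first}
If $F$ is RHR-ordered, so is $G^{\rm 1st}$. If in addition $R_F(x)/x$ is strictly increasing wherever it is positive, so is $R^{\rm 1st}(x)/x$.
\end{lem}

\subsection{Canonical Auction Formats}

The natural first test of an unconditional ranking is the family of $k$th-price auctions. Each has at most one equilibrium. The cases $k\le3$ below are due to FIIW.

\begin{prop}\label{prop:k}
Let $k\le n$.
\begin{enumerate}
\item If $k\le4$, then $G^{\rm 1st}\succeq G^{k{\rm th}}$ under all MLRP value distributions for which the $k$th-price auction has an equilibrium.
\item If $k\ge5$, there are two smooth value distributions with the MLRP under which the $k$th-price auction has an equilibrium, $G^{k{\rm th}}$ is FOSD-ordered, and $G^{\rm 1st}\not\succeq G^{k{\rm th}}$.
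\end{enumerate}
\end{prop}

The threshold comes from counting derivatives. The $k$th-price bid depends on the first $k-2$ derivatives of $Q_\theta$, while the MLRP restricts only the first two.

\subsection{Main Result}

For any error curve $R$, define
\[
\overline R(x)=x\,\sup_{0<z\le x}\frac{R(z)}{z}.
\]
This is the smallest function above $R$ whose ratio to $x$ is increasing. By Lemma~\ref{lem:curve}, $\overline R=R$ exactly when the experiment is RHR-ordered.

\begin{thm}\label{thm:main}
Fix any value distributions, any standard auction $\psi$, and any equilibrium of $\psi$.
\begin{enumerate}
\item For every RHR-ordered experiment $E$, if $G^\psi\succeq E$, then $G^{\rm 1st}\succeq E$. In particular, $G^{\rm 1st}\succeq G^\psi$ whenever $G^\psi$ is RHR-ordered.
\item If $G^\psi$ is FOSD-ordered, then $R^{\rm 1st}\le\overline{R^\psi}$.
\end{enumerate}
\end{thm}

Under MLRP values, $G^{\rm 1st}$ is itself RHR-ordered. It is then the most accurate of all RHR-ordered experiments that some standard auction dominates.

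\medskip
\noindent{\bf Illustration of Theorem \ref{thm:main}.} Let $\kappa=\overline{R^\psi}(x)/x\le1$, and compare quantile $x$ in state $0$ with quantile $\kappa x$ in state $1$. Match each quantile $z\le x$ in state $0$ with $\kappa z$ in state $1$, and each $z>x$ with itself. Every matched bid is higher in state $1$. Moreover, the state-$1$ buyer has higher odds of each losing rank relative to winning. Her expected payment per unit of winning probability is therefore higher. By (\ref{eq:RE}), this quantity is her first-price bid, so $R^{\rm 1st}(x)\le\kappa x$.

\medskip
We next show that the theorem is sharp, even under MLRP values and equilibrium uniqueness. Since the orders are pairwise, we take two states. Call an experiment \textbf{\textit{staggered}} if both endpoints of its support are strictly higher in state $1$, as in any location family with bounded support. A \textbf{\textit{realization}} of $G$ consists of MLRP value distributions and a standard auction $\psi$ with a unique equilibrium, such that $G^\psi=G$.

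\begin{thm}\label{thm:converse}
Let $\Theta=\{0,1\}$ and fix any $n\ge2$.
\begin{enumerate}
\item Let $G$ be staggered, $x\in(0,1)$, and $0\le y<\min\{x,\overline{R_G}(x)\}$. Then $G$ has a realization in which $R^{\rm 1st}(x)>y$.
\item Let $G$ be staggered. Then $G^{\rm 1st}\succeq G$ in every realization of $G$ if and only if $G$ is RHR-ordered.
\item Let $E$ be any FOSD-ordered experiment. Then $G^\psi\succeq E$ implies $G^{\rm 1st}\succeq E$, for all MLRP value distributions and all standard auctions $\psi$, if and only if $E$ is RHR-ordered.
\end{enumerate}
\end{thm}

Part 1 shows that the bound $\overline{R^\psi}$ cannot be lowered at any point, for any staggered FOSD-ordered bid distributions. Parts 2 and 3 show that the RHR order is the weakest possible hypothesis on the bids and on the benchmark, respectively.

\medskip
\noindent{\bf Illustration of Theorem \ref{thm:converse}.} With staggered supports, very low bids occur only in state $0$ and very high bids only in state $1$. We start from a second-price rule and add two charges that increase with a buyer's own bid. One applies to a winner whose runner-up bids very low, and the other to losers when the winner bids very high. Each charge induces bid shading in one state only, which lets us prescribe the two bid distributions separately. Monotonicity of payments caps the first charge, and we choose values so that this cap does not bind. The resulting payment rules are tailored to $G$ and are discontinuous, as the definition of a standard auction allows.

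\begin{rem}[{\bf Staggered supports}]\label{rem:stag}
In part 2, ``staggered'' cannot be replaced by ``FOSD-ordered.'' For $n=2$, Appendix~\ref{app:stag} gives an FOSD-ordered experiment with common support that violates the RHR order and has no realization at all. Part 3 places no restriction on supports.
\end{rem}

\subsection{Ranking Other Auctions}

For some formats, a condition on the payment rule can replace all conditions on bids. Suppose that losers pay nothing and the winner pays $\pi(b^{(1)},b^{(2)})$, where $\pi$ is continuous and increasing and $\pi(0,0)=0$. Assume that $\pi_2(b,c)=\partial\pi(b,c)/\partial c$ is continuous and positive for $0<c\le b$.

\begin{prop}\label{prop:two}
Suppose $\pi_2(b,c)/\pi_2(b',c)$ is increasing in $c\in(0,b]$ whenever $b<b'$. If $F$ is RHR-ordered, then $G^{\rm 1st}\succeq G^\psi$ for every equilibrium of this auction.
\end{prop}

The condition says that the price becomes more concave in the runner-up's bid as the winner's bid rises. It holds for weighted arithmetic and geometric means of the two highest bids, and for weighted power means with exponent in $(0,1]$. Propositions~\ref{prop:k} and~\ref{prop:two} do not characterize all formats that are dominated under all MLRP values, and we leave that question open.

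\section{Payoff Implications}\label{sec:payoff}

FIIW's Corollary~1 shows that the first-price auction gives an observer higher payoffs in all monotone decision problems than any auction with MLRP bids. There the MLRP also ensures that optimal decision rules are monotone, and we do not weaken it for that purpose. Theorem~\ref{thm:converse} does show that under FOSD-ordered bids the payoff ranking can be reversed as far as is possible, even by a monotone rule.

\begin{cor}\label{cor:payoff}
Let the two states be equally likely, and fix $n\ge2$ and $\varepsilon>0$. There exist MLRP value distributions and a standard auction $\psi$, with a unique equilibrium and FOSD-ordered bids, such that:
\begin{enumerate}
\item a threshold rule applied to one bid in $\psi$ guesses the state with probability at least $1-\varepsilon$;
\item no rule based on all $n$ first-price bids guesses the state with probability above $\frac12+\varepsilon$.
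\end{enumerate}
\end{cor}

\section{Extensions}\label{sec:ext}

\noindent{\bf Undominatedness without uniqueness.} FIIW show that no auction with a unique equilibrium is strictly more accurate than the first-price auction. Under strictly ordered values, Theorem~\ref{thm:main} removes the uniqueness requirement.

\begin{prop}\label{prop:undom}
Suppose $F$ is RHR-ordered and $F_1/F_0$ is strictly increasing on the common support. For any equilibrium of any standard auction, $G^\psi\succeq G^{\rm 1st}$ implies $G^{\rm 1st}\succeq G^\psi$.
\end{prop}

\noindent{\bf Interdependent values.} The proof of Theorem~\ref{thm:main} uses equilibrium only through the identity $m_\theta(x)=x^Na_\theta(x)$. This identity also holds in FIIW's model with interdependent values and i.i.d.\ types (their Section~5.1), with $a_\theta$ the first-price bid in that model. So the theorem applies there as well.

\appendix
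\section{Appendix: Proofs and Other Omitted Details}

\subsection{Proof of Lemma~\ref{lem:curve}}

\noindent{\bf First part:} The FOSD claim is (\ref{eq:R}) with $y=x$. The RHR inequality at $s=e_0(x)$ and $s'=e_0(x')$ says that $R_E(x)/x\le R_E(x')/x'$. Conversely, if this ratio is increasing, it is at most $R_E(1-)\le1$. Then $E_1$ vanishes wherever $E_0$ does, and $E_1/E_0$ is increasing both on the support of $E_0$ and above it.

\smallskip
\noindent{\bf Second part:} By (\ref{eq:R}), $R_E\le R_{\hat E}$ is equivalent to
\begin{equation}\label{eq:imp}
\hat e_1(y)\ge\hat e_0(x)\ \Longrightarrow\ e_1(y)\ge e_0(x)\qquad\text{for all }x,y\in(0,1).
\end{equation}
Suppose $E\succeq\hat E$ and $\hat e_1(y)\ge s:=\hat e_0(x)$. Then $e_1(y)\ge e_1(\hat E_1(s))\ge e_0(\hat E_0(s))=e_0(x)$.

Conversely, assume (\ref{eq:imp}) and $e_1\ge e_0$. Fix $s$, and let $x=\hat E_0(s)$ and $y=\hat E_1(s)$. If $x=0$ or $y=1$, then $y\ge x$, so $e_1(y)\ge e_0(x)$. Otherwise, $\hat e_0(x')\le s\le\hat e_1(y')$ for all $0<x'<x$ and $y<y'<1$. Apply (\ref{eq:imp}) and let $x'\to x$ and $y'\to y$. \qed

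\subsection{Proof of Lemma~\ref{lem:first}}

Since $Q_1\ge Q_0$, we have $a_1\ge a_0$. Fix $x$ and let $y=R^{\rm 1st}(x)\le x$. If $y=0$, then $R^{\rm 1st}$ vanishes on $(0,x]$. Otherwise $a_1(y)=a_0(x)$. With $\Delta(s)=Q_1(sy)-Q_0(sx)$,
\[
t^N\,[a_1(ty)-a_0(tx)]=\int_0^t\Delta(s)\,ds^N,
\]
and both sides vanish at $t=1$. By (\ref{eq:R}), $\Delta(s)\ge0$ if and only if $R_F(sx)/(sx)\le y/x$. So $\Delta$ is nonnegative on an initial interval and negative afterwards, and the integral is nonnegative for all $t\le1$. This gives $R^{\rm 1st}(tx)\le ty$, as required.

Under the strict hypothesis, $\Delta$ has at most one zero in $(0,1]$. The integral is then positive for $t\in(0,1)$, so $R^{\rm 1st}(tx)<ty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the second part. A buyer has rank $\ell$ when exactly $\ell-1$ opponents have higher quantiles. Write the lower opponents' quantiles as $t_jx$ and divide (\ref{eq:RE}) by $x^N$. This gives
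\begin{equation}\label{eq:key}
a_\theta(x)=\sum_{\ell=1}^n\binom{N}{\ell-1}x^{1-\ell}\int_{(x,1)^{\ell-1}}\int_{(0,1)^{n-\ell}}\psi_\ell\big(b_\theta(\mathbf z),\,b_\theta(x),\,b_\theta(x\mathbf t)\big)\,d\mathbf t\,d\mathbf z,
\end{equation}
where $b_\theta$ is applied to vectors coordinatewise.

Let $G^\psi$ be FOSD-ordered and fix $x$. Then $\overline{R^\psi}(x)\le x$. Take any $\kappa\in(0,1]$ with $\kappa x\ge\overline{R^\psi}(x)$. By (\ref{eq:R}),
\[
b_1(\kappa z)\ge b_0(z)\ \text{ for }z\le x,\qquad\qquad b_1(z)\ge b_0(z)\ \text{ for all }z.
\]
Compare (\ref{eq:key}) for $a_1(\kappa x)$ and for $a_0(x)$, term by term. The former has the larger factor $(\kappa x)^{1-\ell}$ and the larger domain $(\kappa x,1)^{\ell-1}$, and its integrand is nonnegative. On the common domain, every argument of $\psi_\ell$ is larger in the former. Hence $a_1(\kappa x)\ge a_0(x)$, that is, $R^{\rm 1st}(x)\le\kappa x$. Taking the infimum over $\kappa$ proves the second part.

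For the first part, let $E$ be RHR-ordered with $G^\psi\succeq E$. By Lemma~\ref{lem:curve}, $R^\psi(x)\le R_E(x)\le x$, so $G^\psi$ is FOSD-ordered. Thus $R^{\rm 1st}\le\overline{R^\psi}\le\overline{R_E}=R_E$. In particular $G^{\rm 1st}$ is FOSD-ordered, and Lemma~\ref{lem:curve} gives $G^{\rm 1st}\succeq E$. \qed

\subsection{Proof of Proposition~\ref{prop:k}}

For $j\ge1$, let $A_jh(x)=\int_0^1h(tx)\,dt^j$. These operators commute and preserve monotonicity. On continuous functions that are bounded near zero, $A_j$ is inverted by $1+\frac xj\frac d{dx}$.

Given that the $i$th-highest quantile is $x$, the next is the maximum of $n-i$ uniform draws from $[0,x]$. So the winner's expected price in the $k$th-price auction is $A_{n-1}\cdots A_{n-k+1}b_\theta$. Since $a_\theta=A_{n-1}Q_\theta$, for $k\ge2$ condition (\ref{eq:RE}) is equivalent to
\begin{equation}\label{eq:T}
Q_\theta=Tb_\theta,\qquad T=A_{n-2}A_{n-3}\cdots A_{n-k+1},
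\end{equation}
where $T$ is the identity if $k=2$. In particular, there is at most one equilibrium.

\smallskip
\noindent{\bf First part:} The case $k=1$ is trivial. Let $\beta_\theta=b_\theta\circ F_\theta$ be the bid as a function of the value, and let $\sigma_\theta=F_\theta/f_\theta$. Note that $x\frac d{dx}=\sigma_\theta\frac d{dv}$. We claim that $\beta_1\le\beta_0$ on the interior of the common support, where $\sigma_1\le\sigma_0$ by the MLRP. This is clear for $k=2$, where $\beta_\theta(v)=v$, and for $k=3$, where $\beta_\theta(v)=v+\sigma_\theta/(n-2)$.

Let $k=4$. By (\ref{eq:T}), $Q_\theta$ is $C^2$ on $(0,1)$, so $f_\theta$ is $C^1$ in the interior of its support. Put $g_\theta=f_\theta'/f_\theta$, so that $\sigma_\theta'=1-\sigma_\theta g_\theta$. The MLRP gives $g_1\ge g_0$. The function $A_{n-2}b_\theta=A_{n-3}^{-1}Q_\theta$ is increasing, and in terms of the value it equals $v+\sigma_\theta/(n-3)$. Differentiating yields
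\begin{equation}\label{eq:mono}
\sigma_\theta g_\theta\le n-2 .
\end{equation}
Applying $A_{n-2}^{-1}$ to the same function gives
\[
\beta_\theta(v)=v+\frac{P(\sigma_\theta,g_\theta)}{(n-2)(n-3)},\qquad P(\sigma,g)=2(n-2)\sigma-\sigma^2g.
\]
The function $P$ is decreasing in $g$. By (\ref{eq:mono}), $\partial_\sigma P(\sigma,g_0)=2(n-2-\sigma g_0)\ge0$ for $\sigma\in[0,\sigma_0]$. Hence $P(\sigma_1,g_1)\le P(\sigma_1,g_0)\le P(\sigma_0,g_0)$, which proves the claim.

Now suppose $Q_1(y)<v<Q_0(x)$. Then $v$ is interior to both supports, and $b_1(y)<\beta_1(v)\le\beta_0(v)<b_0(x)$. By (\ref{eq:imp}), $R_F\le R^{k{\rm th}}$. Theorem~\ref{thm:main}, applied to the second-price auction, gives $R^{\rm 1st}\le R_F$. Lemma~\ref{lem:curve} completes the argument.

\smallskip
\noindent{\bf Second part:} Let $k\ge5$. Here $Th(x)$ is the expectation of $h$ at the $(k-2)$th-highest of $n-2$ uniform draws from $[0,x]$. So, for a constant $C>0$,
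\[
Th(x)=C\,x^{2-n}\int_0^x(x-z)^{k-3}z^{n-k}h(z)\,dz .
\]
In particular, $T$ maps $x^p$ to $\tau_px^p$ for some $\tau_p>0$. Let $\gamma=\tau_1N/n$.

Let $\eta\ge0$ be smooth and supported in $[\frac14,\frac34]$. Since $k-3\ge2$, differentiating $T\eta$ twice produces no boundary term. Thus $|T\eta|+|(T\eta)''|\le C'\int\eta$ on $[0,1]$, with $C'$ depending only on $n$ and $k$. Taking $\eta$ to be a tall, thin bump, we can arrange that
\[
T\eta\le\tfrac12,\qquad|(T\eta)''|\le\tau_2,\qquad\eta(\tfrac12)>1/\gamma .
\]
Define $w(x)=x-x^2+\eta(x)\ge0$ and
\[
b_0(x)=x,\qquad b_1(x)=x+\varepsilon w(x),\qquad Q_\theta=Tb_\theta .
\]
Choose $\varepsilon>0$ so small that $b_1'>0$ on $[0,1]$ and $x^*:=b_1(\frac12)<1$. Each $Q_\theta$ is then smooth with a positive derivative. By (\ref{eq:T}), $b_\theta$ is the equilibrium, and bids are FOSD-ordered.

The distribution $F_0$ is uniform on $[0,\tau_1]$. Also $Q_1(0)=0$, $Q_1(1)\ge\tau_1$, and $Q_1''=\varepsilon(-2\tau_2+(T\eta)'')<0$. So $f_1$ is increasing on an interval $[0,Q_1(1)]\supseteq[0,\tau_1]$, and the MLRP holds.

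Finally, $a_0(x)=\gamma x$, and $Tw\le\frac14+\frac12<1$. Therefore
\[
a_1(\tfrac12)<\tfrac\gamma2+\varepsilon<\gamma\big(\tfrac12+\varepsilon w(\tfrac12)\big)=a_0(x^*),
\]
while $b_1(\frac12)=b_0(x^*)$. Thus $R^{\rm 1st}(x^*)>\frac12=R^{k{\rm th}}(x^*)$, and $G^{\rm 1st}\not\succeq G^{k{\rm th}}$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

\noindent{\bf First part:} Rename the given numbers $x_2$ and $y_2$, and let $b_\theta$ be the quantile function of $G_\theta$. The ratio $R_G(z)/z$ is continuous, vanishes near zero, and exceeds $y_2/x_2$ somewhere on $(0,x_2]$. So there is $x_1<x_2$ such that $y_1:=R_G(x_1)$ satisfies
\[
y_2/x_2<y_1/x_1<1 .
\]
Raising $y_2$ if necessary, we may assume $y_2>y_1$.

Let $\alpha=b_1(0)$ and $\omega=b_0(1)$. Since $y_1>0$, we have $\alpha<b_0(x_1)<\omega$. Since $G$ is staggered, $x_0:=G_0(\alpha)\in(0,x_1)$ and $\bar y:=G_1(\omega)\in(0,1)$.

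\medskip
\noindent\textbf{Step 1: Values.} Let $d=\min\{x_0,x_1-y_1\}>0$ and $\lambda=y_1/(x_1-d)\le1$. Let $Q$ be a $C^1$ function on $[0,d+1/\lambda]$ with $Q'>0$, $Q(0)=0$, and $Q(d)=1$. Set
\[
Q_0(x)=Q(x),\qquad Q_1(y)=Q(d+y/\lambda).
\]
The likelihood ratio $f_1/f_0$ is $0$ below the value $1$, equals $\lambda$ on $(1,Q(1))$, and is infinite above. So the MLRP holds.

Fix $L>1$. Let $Q$ converge, pointwise and boundedly, to the step function that equals $0$ on $[0,d)$, $1$ on $[d,x_1]$, and $L$ above $x_1$. Then $Q_1(y)$ tends to $1$ for $y\le y_1$ and to $L$ for $y>y_1$. Hence
\[
a_0(x_2)\to L-(L-1)\Big(\frac{x_1}{x_2}\Big)^N-\Big(\frac d{x_2}\Big)^N,\qquad
a_1(y_2)\to L-(L-1)\Big(\frac{y_1}{y_2}\Big)^N .
\]
Because $y_1/y_2>x_1/x_2$, we can fix $L$ so large that the first limit exceeds the second. Next, $R_G(z)>y_1$ for $z>x_1$, so
\[
\Gamma:=\int_0^{x_0}Q_0(z)\,dz^N+\int_{x_0}^1\big[Q_0(z)-Q_1(R_G(z))\big]_+\,dz^N\ \longrightarrow\ x_0^N-d^N .
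\]
We can therefore fix $Q$ and $\delta\in(0,1)$ such that
\begin{equation}\label{eq:cap}
a_1(y_2)<a_0(x_2)\qquad\text{and}\qquad\Gamma+\delta\le(1-\delta)x_0^N .
\end{equation}
The first inequality says that $R^{\rm 1st}(x_2)>y_2$. It remains to construct the auction.

\medskip
\noindent\textbf{Step 2: Payments.} Let $V_\theta=Q_\theta\circ G_\theta$, and set $\phi=\min\{V_0,V_1\}-\delta$ on $[\alpha,\omega]$. Note that $\phi(\alpha)=1-\delta$. For $b\le\alpha$, let $\chi(b)=a_0(G_0(b))$ and $\xi(b)=0$. For $b\ge\alpha$, let
\begin{align*}
\chi(b)&=a_0(x_0)+\frac1{x_0^N}\int_\alpha^{\min\{b,\omega\}}(V_0-\phi)\,dG_0^N,\\
\xi(b)&=\frac1{1-\bar y^N}\int_\alpha^{\min\{b,\omega\}}(V_1-\phi)\,dG_1^N .
\end{align*}
For $b>\omega$, set $\phi(b)=V_1(b)+\xi(\omega)$. All three functions are increasing. On $[\alpha,\omega]$ they are continuous and strictly increasing. Define
\[
\psi_1=\begin{cases}\chi(b^{(1)})&\text{if }b^{(2)}<\alpha,\\ \phi(b^{(2)})&\text{if }b^{(2)}\ge\alpha,\end{cases}
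\qquad\qquad
\psi_\ell=\xi(b^{(\ell)})\,\mathbf 1\{b^{(1)}>\omega\}\quad(\ell\ge2).
\]
By (\ref{eq:cap}), $\chi\le\chi(\omega)\le(\Gamma+\delta)/x_0^N\le\phi(\alpha)$, so $\psi_1$ is increasing. Also $\alpha>0$ and $\chi(0)=\xi(0)=0$. Thus $\psi$ is a standard auction, and losers' payments are bounded.

\medskip
\noindent\textbf{Step 3: Equilibrium.} Suppose all buyers use a continuous, strictly increasing strategy $\tilde b$. Let $s$ and $t$ be the probabilities of a bid below $\alpha$ and below $\omega$. The expected payment of quantile $x$ is
\begin{equation}\label{eq:pay}
\min\{x,s\}^N\chi(\tilde b(x))+\int_{\min\{x,s\}}^x\phi(\tilde b(z))\,dz^N+\big(1-\max\{x,t\}^N\big)\,\xi(\tilde b(x)).
\end{equation}
For $\tilde b=b_0$ we have $(s,t)=(x_0,1)$, and the definition of $\chi$ turns (\ref{eq:pay}) into $\int_0^xQ_0\,dz^N$. For $\tilde b=b_1$ we have $(s,t)=(0,\bar y)$, and the definition of $\xi$ turns (\ref{eq:pay}) into $\int_0^xQ_1\,dz^N$ for $x\le\bar y$. For $x>\bar y$, the derivative of (\ref{eq:pay}) with respect to $x^N$ is $\phi(b_1(x))-\xi(\omega)=Q_1(x)$. So (\ref{eq:RE}) holds in both states, and $(b_0,b_1)$ is an equilibrium with bid distributions $G$.

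\medskip
\noindent\textbf{Step 4: Uniqueness.} Let $\tilde b$ be any equilibrium in state $\theta$. Equating (\ref{eq:pay}) with (\ref{eq:RE}) gives $\chi(\tilde b(x))=a_\theta(x)$ for $x<s$. Differentiating gives $V_1(\tilde b(x))=Q_\theta(x)$ for $x>t$.

\emph{State 1.} Since $\chi<1<a_1$, we have $s=0$. If $t=1$, then $Q_1=\phi\circ\tilde b\le\phi(\omega)<Q_1(\bar y)$ everywhere, which is impossible. So $t<1$, and $\tilde b=b_1$ on $(t,1)$. These bids exceed $\omega$, so $t\ge\bar y$, and continuity gives $t=\bar y$. On $(0,\bar y)$, the two strategies yield the same payments, so
\[
I(x):=\int_0^x[\phi(\tilde b)-\phi(b_1)]\,dz^N=(1-\bar y^N)\,[\xi(b_1(x))-\xi(\tilde b(x))].
\]
As $\phi$ and $\xi$ are increasing, $II'\le0$. Hence $I\equiv0$ and $\tilde b=b_1$.

\emph{State 0.} If $s=0$, then $a_0\ge1-\delta$ everywhere, contradicting $a_0(0)=0$. So $s>0$, and $\tilde b=b_0$ on $(0,s)$. These bids are below $\alpha$, so $s\le x_0$, and continuity gives $s=x_0$. For $x_0\le x\le t$ with $x<1$,
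\[
J(x):=\int_{x_0}^x[\phi(b_0)-\phi(\tilde b)]\,dz^N=x_0^N\,[\chi(\tilde b(x))-\chi(b_0(x))]+(1-t^N)\,\xi(\tilde b(x)).
\]
Let $c=(1-t^N)\xi(\omega)\ge0$. Wherever $J>c$, we have $\tilde b>b_0$ and hence $J'<0$. As $J(x_0)=0$, it follows that $J\le c$. If $t<1$, then $\tilde b(t)=\omega>b_0(t)$ gives $J(t)>c$, a contradiction. So $t=1$. Then $JJ'\le0$, so $J\equiv0$ and $\tilde b=b_0$. This proves the first part.

\medskip
\noindent{\bf Second part:} The ``if'' direction is Theorem~\ref{thm:main}. Suppose $G$ is not RHR-ordered. We claim that some $x$ satisfies $R_G(x)<\min\{x,\overline{R_G}(x)\}$. If $G$ is FOSD-ordered, take any $x$ with $R_G(x)<\overline{R_G}(x)$. Otherwise $R_G(z)>z$ for some $z$. Since $R_G(1-)<1$, any $x>z$ close enough to $1$ then works. Apply the first part with $y=R_G(x)$, and use Lemma~\ref{lem:curve}.

\medskip
\noindent{\bf Third part:} The ``if'' direction is again Theorem~\ref{thm:main}. If $E$ is FOSD-ordered but not RHR-ordered, pick $x$ with $R_E(x)<\overline{R_E}(x)\le x$. Let $G_0$ be uniform on $[0,1]$. For $\delta\in(0,1)$, let $G_1=(R_E-\delta)_+$ on $(0,1)$, with the remaining mass spread uniformly on $[1,2]$. Then $G$ is staggered and $R_G\le R_E$, so $G\succeq E$. For small $\delta$ we still have $R_E(x)<\overline{R_G}(x)$. The first part gives a realization of $G$ with $R^{\rm 1st}(x)>R_E(x)$, so $G^{\rm 1st}\not\succeq E$. \qed

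\subsection{Proof of Proposition~\ref{prop:two}}

By Lemmas~\ref{lem:curve} and~\ref{lem:first}, it suffices to show that $R^{\rm 1st}\le R^\psi$. Suppose instead that $y:=R^{\rm 1st}(x)>R^\psi(x)$ for some $x$. Then $0<y\le x$, $a_1(y)=a_0(x)$, and $b_1(y)>b^*:=b_0(x)$.

For $w\in(0,1]$, let $B_0(w)=b_0(xw^{1/N})$ and $B_1(w)=b_1(yw^{1/N})$, and define
\[
M_\theta(w)=\int_0^w\pi(B_\theta(w),B_\theta(s))\,ds,\qquad M_\theta(0)=0.
\]
By (\ref{eq:RE}), $M_0(w)=w\,a_0(xw^{1/N})=\int_0^wQ_0(xs^{1/N})\,ds$, and likewise for $M_1$. So both functions are strictly convex. By Lemma~\ref{lem:first}, $M_1\ge M_0$, with equality at $w=1$.

For $b\le b^*$, let $H_\theta(b)$ be the Lebesgue measure of $\{w:B_\theta(w)\le b\}$, which is continuous in $b$. By Fubini's theorem,
\[
K_\theta(b):=\int_0^{H_\theta(b)}[\pi(b,b)-\pi(b,B_\theta(s))]\,ds=\int_0^b\pi_2(b,c)H_\theta(c)\,dc .
\]
Capping all bids at $b$ can only lower the price, so
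\begin{equation}\label{eq:line}
M_\theta(w)\ge w\,\pi(b,b)-K_\theta(b)\qquad\text{for }w\in[H_\theta(b),1].
\end{equation}
Equality holds at $w=H_\theta(b)$, and by strict convexity it holds nowhere else.

Let $D=H_1-H_0$ and $K=K_1-K_0$. If $D(b)>0$, then (\ref{eq:line}) with $w=H_1(b)$ gives
\[
K_1(b)=w\,\pi(b,b)-M_1(w)\le w\,\pi(b,b)-M_0(w)\le K_0(b).
\]
Thus $D(b)>0$ implies $K(b)\le0$. On the other hand, $H_1(b^*)<1=H_0(b^*)$, so (\ref{eq:line}) with $w=1$ gives
\[
K_0(b^*)=\pi(b^*,b^*)-M_0(1)=\pi(b^*,b^*)-M_1(1)<K_1(b^*).
\]

Now let $S(z)=\int_0^z\pi_2(b^*,c)D(c)\,dc$. This function is continuous on $[0,b^*]$ and $C^1$ on $(0,b^*]$, with $S(0)=0$ and $S(b^*)=K(b^*)>0$. By Sard's theorem it has a regular value in $(0,S(b^*))$. Let $z<b^*$ be the first point at which $S$ attains this value. Then $S(c)<S(z)$ for $c<z$, and $S'(z)>0$. Hence $D(z)>0$, and so $K(z)\le0$.

However, $\rho(c)=\pi_2(z,c)/\pi_2(b^*,c)$ is positive, continuous, and increasing on $(0,z]$. Integration by parts gives
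\[
K(z)=\int_0^z\rho\,dS=\rho(0+)S(z)+\int_0^z[S(z)-S(c)]\,d\rho(c)>0,
\]
a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:payoff}}

Fix $0<\eta<\min\{\frac12,\frac\varepsilon{2n}\}$. Let $G_0$ be uniform on $[0,1]$. Let $G_1$ be the piecewise linear cdf through $(\eta^2,0)$, $(\eta,\eta-\eta^2)$, $(1,\eta)$, and $(2,1)$. Then $G$ is staggered and FOSD-ordered. Guessing state $1$ exactly when the bid exceeds $1$ errs with probability at most $\eta$.

Since $\overline{R_G}(2\eta)\ge2\eta(1-\eta)$, Theorem~\ref{thm:converse} gives a realization with $R^{\rm 1st}(2\eta)>2\eta(1-2\eta)$. By Lemma~\ref{lem:first}, $R^{\rm 1st}(x)/x$ is increasing. So for $2\eta\le x<x'<1$,
\[
R^{\rm 1st}(x')-R^{\rm 1st}(x)\ge(x'-x)\frac{R^{\rm 1st}(x)}x\ge(1-2\eta)(x'-x).
\]
Thus $G^{\rm 1st}_1\ge(1-2\eta)G^{\rm 1st}_0$ as measures on the bids above $a_0(2\eta)$. The total variation distance between the two distributions is therefore at most $1-(1-2\eta)^2\le4\eta$. For profiles of $n$ bids it is at most $4n\eta$, so no rule is correct with probability above $\frac12+2n\eta$. \qed

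\subsection{Proof of Proposition~\ref{prop:undom}}

If $G^\psi\succeq G^{\rm 1st}$, then $R^\psi\le R^{\rm 1st}$, so $G^\psi$ is FOSD-ordered. Suppose $R^\psi(x)<R^{\rm 1st}(x)$ for some $x$, and let $\kappa=R^{\rm 1st}(x)/x>0$. By Lemma~\ref{lem:first}, $R^\psi(z)/z<\kappa$ for all $z\le x$. The supremum of this ratio is also below $\kappa$: on $[x/2,x]$ by continuity, and on $(0,x/2]$ because the ratio is at most $R^{\rm 1st}(x/2)/(x/2)<\kappa$. Hence $\overline{R^\psi}(x)<R^{\rm 1st}(x)$, contradicting Theorem~\ref{thm:main}. So $R^\psi=R^{\rm 1st}$, and Lemma~\ref{lem:curve} applies. \qed

\subsection{Details for Remark~\ref{rem:stag}}\label{app:stag}

Let $n=2$ and let $G_0$ be uniform on $[0,1]$. Let $G_1$ have density $1,\frac12,\frac32,1$ on the four successive quarters of $[0,1]$. This experiment is FOSD-ordered but not RHR-ordered. Suppose it has a realization, and put $V_\theta=Q_\theta\circ G_\theta$.

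For $0<b<b'<1$, let $\Delta(c)$ be the change in a buyer's payment when she raises her bid from $b$ to $b'$ against the bid $c$. Outside $[b,b']$ her rank is unchanged, so $\Delta\ge0$ there. By (\ref{eq:RE}), $\int\Delta\,dG_\theta=\int_b^{b'}V_\theta\,dG_\theta$.

The density of $G_1$ is minimal on the second quarter. Taking $[b,b']$ inside that quarter gives $\int\Delta\,dG_1\ge\frac12\int\Delta\,dG_0$, so $V_1\ge V_0$ there. In the same way, $V_1\le V_0$ on the third quarter. Hence $R_F(\frac12)\le\frac38$ and $R_F(\frac34)\ge\frac34$. Under the MLRP, $R_F$ is convex, so $R_F(1-)\ge\frac98$, which is impossible.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Awaya, Y., V. Krishna, and E. Osipov (2026): ``Informational Content of Auction Prices,'' arXiv:2608.04332.
\item Chawla, S., J. Hartline, and D. Nekipelov (2014): ``Mechanism Design for Data Science,'' \emph{Proceedings of the 15th ACM Conference on Economics and Computation}, 711--712.
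\item Di Tillio, A., M. Ottaviani, and P. N. S{\o}rensen (2026): ``Information Comparison of Order Statistics, with Applications to Auctions and Voting,'' arXiv:2607.10435.
\item Frick, M., R. Iijima, Y. Ishii, and N. Wu (2026): ``Auctions as Experiments,'' arXiv:2609.21168.
\item Gripenberg, G. (1982): ``Volterra Integral Operators and Logarithmic Convexity,'' \emph{Mathematica Scandinavica}, 50, 209--220.
\item Hopkins, E. and T. Kornienko (2007): ``Cross and Double Cross: Comparative Statics in First Price and All Pay Auctions,'' \emph{B.E. Journal of Theoretical Economics}, 7.
\item Lebrun, B. (1998): ``Comparative Statics in First Price Auctions,'' \emph{Games and Economic Behavior}, 25, 97--110.
\item Lehmann, E. L. (1988): ``Comparing Location Experiments,'' \emph{Annals of Statistics}, 16, 521--533.
\item Lehmann, E. L. and J. Rojo (1992): ``Invariant Directional Orderings,'' \emph{Annals of Statistics}, 20, 2100--2110.
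\item Mihelich, M. and Y. Shu (2019): ``Analytical Solution of $k$th Price Auction,'' arXiv:1911.04865.
\item Monderer, D. and M. Tennenholtz (2000): ``$k$-Price Auctions,'' \emph{Games and Economic Behavior}, 31, 220--244.
\item Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
\end{list}

\end{document}
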